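\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,enumerate,geometry,float,cite,tikz,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\begin{document}

\onehalfspace

\title{A Short Proof and a Correction of the\\
$k$-Component Domination Bound\\
for Maximal Outerplanar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alvarado, Dantas, and Rautenbach stated that a maximal outerplanar graph of order $n\geq 2k+1$
has a dominating set of at most $\lfloor\frac{kn}{2k+1}\rfloor$ vertices
that induces only components of order at least $k$,
unless the graph lies in a specified family whose members have orders between $4k+4$ and $4k^2-2k$.
The cases $k=1$ and $k=2$ are theorems of Matheson and Tarjan and of Dorfling, Hattingh, and Jonck.

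We give a short proof by one induction on graphs with a set of roots.
The induction also determines the exceptional graphs exactly.
Their orders lie in the stated range, and for them it suffices to round the bound up.
However, for every $k\geq 3$, some of them are missing from the family originally specified.
\end{abstract}

\section{Introduction}\label{section1}

Two basic upper bounds are known for the domination number $\gamma(G)$
and the total domination number $\gamma_t(G)$ of a maximal outerplanar graph $G$.
The second one has two exceptions.
To obtain them, attach a quadrilateral to each side of a triangle,
attach a triangle to the opposite side of each quadrilateral,
and add one diagonal to each quadrilateral.
Up to isomorphism, this gives two graphs $H_1$ and $H_2$ of order $12$.

\begin{theorem}[Matheson and Tarjan \cite{mata}]\label{theoremmata}
Every maximal outerplanar graph $G$ of order $n\geq 3$ satisfies $\gamma(G)\leq\lfloor\frac{n}{3}\rfloor$.
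\end{theorem}

\begin{theorem}[Dorfling, Hattingh, and Jonck \cite{dohajo}]\label{theoremdohajo}
Every maximal outerplanar graph $G$ of order $n\geq 5$ other than $H_1$ and $H_2$
satisfies $\gamma_t(G)\leq\lfloor\frac{2n}{5}\rfloor$.
\end{theorem}
Lema\'{n}ska, Zuazua, and \.{Z}yli\'{n}ski \cite{lezuzy} gave another proof of Theorem \ref{theoremdohajo},
and Claverol et al.~\cite{cl} extended it to near-triangulations.

\medskip

\noindent Alvarado, Dantas, and Rautenbach \cite{aldara} placed both bounds in one sequence.
They call a dominating set $D$ of $G$ a {\it $k$-component dominating set}
if no component of $G[D]$ has fewer than $k$ vertices,
and they write $\gamma_k(G)$ for the least order of such a set.
Thus $\gamma_1=\gamma$ and $\gamma_2=\gamma_t$.
Their main theorem \cite[Theorem 3]{aldara} bounds $\gamma_k(G)$, for maximal outerplanar $G$ of order $n\geq 2k+1$,
by $\lceil\frac{kn}{2k+1}\rceil$ if $G$ lies in a certain family ${\cal H}_k$,
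and by $\lfloor\frac{kn}{2k+1}\rfloor$ otherwise.

With the family ${\cal H}_k$ defined there, this statement is false for every $k\geq 3$.
Proposition \ref{prop1} gives counterexamples, the smallest of which has order $30$.
(All our references to \cite{aldara} concern the arXiv version.)
Only the list of exceptions needs to change.
We will define a family ${\cal H}_k^*$ by a simple recursion and prove the following.

\begin{theorem}\label{theorem1}
Let $k$ be a positive integer, and let $G$ be a maximal outerplanar graph of order $n\geq 2k+1$.
\begin{enumerate}[(i)]
\item If $G\not\in{\cal H}_k^*$, then $\gamma_k(G)\leq\left\lfloor\frac{kn}{2k+1}\right\rfloor$.
\item If $G\in{\cal H}_k^*$, then $4k+4\leq n\leq 4k^2-2k$ and
$\gamma_k(G)=\left\lceil\frac{kn}{2k+1}\right\rceil>\left\lfloor\frac{kn}{2k+1}\right\rfloor$.
\end{enumerate}
\end{theorem}
The two bounds and the range of exceptional orders are those of \cite{aldara},
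and (ii) shows that no graph can be dropped from ${\cal H}_k^*$.
We have ${\cal H}_1^*=\emptyset$ and ${\cal H}_2^*=\{H_1,H_2\}$,
so Theorems \ref{theoremmata} and \ref{theoremdohajo} are special cases.

\medskip

\noindent Several of our tools come from earlier work.
Cutting off a smallest sufficiently long part of the graph goes back to Chv\'{a}tal \cite{ch},
and contracting boundary edges is a standard method for art gallery problems \cite{or}.
Both are used in \cite{aldara,lezuzy}.
From \cite{aldara} we also take the distinction of cases by parity,
the building blocks of the exceptional graphs,
and the idea of tolerating a small component at a prescribed vertex,
which is applied there to the exceptional graphs only.
Lemmas \ref{lemma1} and \ref{lemma2} are versions of parts of \cite[Lemma 7]{aldara},
for which we give direct proofs; see also \cite{cacahema} for connected domination in these graphs.

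The simplification comes from tolerating small components at a whole set of {\it roots} throughout the induction.
A graph with two consecutive roots on its boundary is never exceptional,
and all reductions but one create two such roots.
The remaining reduction is the recursion that defines ${\cal H}_k^*$.
As a result, the separate arguments of \cite{aldara} for orders up to $6k+4$ and for the residue of $n$ modulo $2k+1$ disappear,
as do the repeated subcases in which a reduced graph is exceptional.

Section \ref{section2} contains the proof, which relies on none of the cited results, and then the counterexamples.

\section{Results}\label{section2}

Fix a positive integer $k$, and let $\alpha=\frac{k}{2k+1}$. Note that
\begin{equation}\label{e1}
j\leq\alpha(2j+1)\ \mbox{ for $j\leq k$}
\qquad\mbox{and}\qquad
j\leq\alpha(2j+2)\ \mbox{ for $j\leq 2k$.}
\end{equation}
We abbreviate ``maximal outerplanar graph'' to {\it mop}, and we count $K_1$ and $K_2$ as mops.
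Let $C(G)$ be the boundary cycle of a mop $G$, where $C(G)=G$ if $G$ has order at most $2$.
The edges of $G$ outside $C(G)$ are its {\it chords}.
An {\it arc} is the vertex set of a path in $C(G)$.
Contracting an edge of $C(G)$, and suppressing parallel edges, yields a mop.
Hence so does contracting an arc $A$ to a single vertex, and we denote the result by $G/A$.

A set of vertices is {\it connected} if it induces a connected graph, and {\it cds} stands for connected dominating set.
We write $N[B]$ for the set of vertices that lie in $B$ or have a neighbor in $B$.
In a mop of order at least $k$, a connected set with fewer than $k$ vertices can be enlarged to a connected set with exactly $k$ vertices.
We call this {\it padding}.

A {\it piece} is a pair $(P,xy)$, where $P$ is a mop and $xy$ is an edge of $C(P)$.
Its {\it ends} are $x$ and $y$, its other vertices are {\it inner}, and its {\it length} is $\ell=|V(P)|-1$.
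If $\ell\geq 2$, then $xy$ lies in a unique triangle $xyz$.
This triangle splits the piece into its two {\it halves} $(P_1,xz)$ and $(P_2,zy)$,
whose lengths $\ell_1$ and $\ell_2$ add up to $\ell$.
We use this notation whenever a piece is split.
We call $(P,xy)$ a {\it piece of $G$} if $P=G$, or if $P$ is one of the two mops into which a chord $xy$ cuts $G$.
In this case $V(P)$ is an arc of $G$, and the inner vertices have no neighbors outside $P$.

A {\it cover} of a piece $(P,xy)$ is a cds of $P$ that contains an end.
For a piece of length $1$, the empty set also counts as a cover.
Since $xyz$ is a triangle, the union of a cover of $P_1$, a cover of $P_2$, and a subset of $\{x,y,z\}$
is a cds of $P$ whenever it is non-empty.

\begin{lemma}\label{lemma1}
Every piece of length $\ell$ has a cover of order at most $\lfloor\ell/2\rfloor$.
If $\ell$ is even, then the cover can be chosen to contain a prescribed end.
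\end{lemma}
{\it Proof:} The case $\ell=1$ is trivial.
For $\ell\geq 2$, let $D_1$ and $D_2$ be covers of the halves given by induction.
If $\ell_1$ is even, then choose $D_1$ to contain $x$.
Now $D_1\cup D_2$ is a cover of order at most $\lfloor\ell/2\rfloor$ that contains $x$.
If $\ell_2$ is even, then the same works for $y$.
If $\ell_1$ and $\ell_2$ are both odd, then $|D_1\cup D_2|\leq\ell/2-1$, and we add the prescribed end. $\Box$

\medskip

\noindent Let $R$ be a mop of even order $\ell$, and let $u$ be a vertex of $R$.
The pair $(R,u)$ is {\it critical} if every cds of $R$ that contains $u$ has order at least $\ell/2$.
A piece $(P,xy)$ of even length $\ell$ is {\it critical} if contracting $xy$ to a vertex $u$ yields a critical pair $(R,u)$.
Equivalently, no cds of $P$ of order at most $\ell/2$ contains both ends.

\begin{lemma}\label{lemma2}
If $(R,u)$ is critical, then $R-u$ is a mop.
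In particular, the inner vertices of a critical piece induce a mop.
\end{lemma}
{\it Proof:} It suffices to show that $u$ lies on no chord.
A chord $uw$ would cut $R$ into two pieces of lengths at least $2$ that add up to the order $\ell$ of $R$.
Take their covers from Lemma \ref{lemma1}.
If both lengths are even, then let both covers contain $u$.
If both are odd, then take any such covers, and add $u$ if neither contains it; in that event they share $w$.
In each case the union is a cds of order at most $\ell/2-1$ that contains $u$, which is a contradiction. $\Box$

\medskip

\noindent Let $U$ be a set of vertices of a mop $G$, called the {\it roots}.
A set $D\subseteq V(G)$ is a {\it $U$-set} if $N[D]$ contains all vertices outside $U$,
and every component of $G[D]$ has order at least $k$ or contains a root.
Let $\gamma_k(G,U)$ be the least order of a $U$-set.
Thus $\gamma_k(G,U)\leq\gamma_k(G,\emptyset)=\gamma_k(G)$.
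The next lemma handles all our contractions.

\begin{lemma}\label{lemma3}
Let $G$ be a mop of order at least $k$, let $U\subseteq V(G)$, and let $G/A$ arise by contracting an arc $A$ to a vertex $a$.
Let $b\geq k$, and let $B_0$ and $B_1$ be connected sets in $G$ with
$$|B_0|\leq b,\qquad A\subseteq N[B_0],\qquad |B_1|\leq b+1,\qquad N[A]\subseteq N[B_1].$$
If $W=N[B_0]\cap N[B_1]$ and $U'=((U\cup W)\setminus A)\cup\{a\}$, then $\gamma_k(G,U)\leq\gamma_k(G/A,U')+b$.
\end{lemma}
{\it Proof:} Let $D'$ be a minimum $U'$-set of $G/A$.
Let $B=B_1$ if $a\in D'$, let $B=B_0$ otherwise, and pad $B$ if necessary.
The set $D=(D'\setminus\{a\})\cup B$ has order at most $|D'|+b$.
Now $N[B]$ contains $A\cup W$, and it contains all neighbors of $A$ if $a\in D'$.
Hence $D$ dominates all vertices outside $U$.
Let $K$ be a component of $G[D'\setminus\{a\}]$.
If $K$ meets $N[B]$, then it lies in the same component of $G[D]$ as $B$, and $|B|\geq k$.
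Otherwise, $K$ is a component of $(G/A)[D']$ that avoids $W$, so it has order at least $k$ or meets $U$.
Thus $D$ is a $U$-set. $\Box$

\medskip

\noindent We now define sets ${\cal A}_0,{\cal A}_1,\ldots$ of pairs $(G,X)$, where $G$ is a mop and $X\subseteq V(G)$.
\begin{itemize}
\item $(G,\{u\})\in{\cal A}_0$ if $(G,u)$ is critical and $G$ has order at most $2k$.
\item Let $(P,xy)$ be a piece of $G$ whose halves $(P_1,xz)$ and $(P_2,zy)$ are critical and have length at most $2k$,
and contract $V(P)$ to a vertex $a$.
If $(G/V(P),X')\in{\cal A}_p$ and $a\in X'$, then $(G,X)\in{\cal A}_{p+1}$ for $X=(X'\setminus\{a\})\cup\{x,y,z\}$.
\end{itemize}
In other words, each step splits a vertex of $X'$ into a boundary edge $xy$,
puts a triangle $xyz$ on this edge, and attaches critical pieces to $xz$ and $zy$.
By an immediate induction, if $(G,X)\in{\cal A}_p$, then the order $n$ of $G$ is even,
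$n\leq 2k(2p+1)$, and no two vertices of $X$ are consecutive on $C(G)$.
Let
$${\cal H}_k^*=\Big\{G:\ (G,X)\in{\cal A}_p\mbox{ for some $X$ and some $p\geq 1$ with }|V(G)|>2p(2k+1)\Big\}.$$
The inequality in this definition is explained by the identity
\begin{equation}\label{e2}
\left(\frac{n}{2}-p\right)-\alpha n=\frac{n-2p(2k+1)}{4k+2}.
\end{equation}
The following lemma is needed only to show that the graphs in ${\cal H}_k^*$ really are exceptions.

\begin{lemma}\label{lemma4}
If $(G,X)\in{\cal A}_p$ and $G$ has order $n$, then $\gamma_k(G,X)\geq n/2-p$.
\end{lemma}
{\it Proof:} We use induction on $p$. Let $D$ be an $X$-set.
If $p=0$ and $X=\{u\}$, then either a component of $G[D]$ has order at least $k\geq n/2$,
or $D$ is a cds that contains $u$.
In both cases $|D|\geq n/2$.

Let $p\geq 1$, let $P$, $a$, and $X'$ be as in the definition, and let $m=\ell_1+\ell_2$.
Let $I_i$ be the set of inner vertices of $P_i$, and note that $I_i\cap X=\emptyset$.
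If the two ends of $P_i$ are contracted to a vertex $u$, then $(D\cap I_i)\cup\{u\}$ is a $\{u\}$-set of the resulting mop.
So the case $p=0$ gives $|D\cap I_i|\geq\ell_i/2-1$.
If $D$ contains no end of $P_i$, then $I_i$ contains a component of $G[D]$, and $|D\cap I_i|\geq k\geq\ell_i/2$.
Therefore, $|D\cap V(P)|$ is at least $m/2$ if $z\not\in D$, and at least $m/2-1+|D\cap\{x,y\}|$ if $z\in D$.

Let $D'$ arise from $D\setminus V(P)$ by adding $a$ if $D$ meets $\{x,y\}$.
This is an $X'$-set of $G/V(P)$, and
$|D|\geq|D'|+m/2-1\geq(n-m)/2-(p-1)+m/2-1=n/2-p$. $\Box$

\medskip

\noindent We come to the rooted form of the main result.

\begin{lemma}\label{lemma5}
Let $G$ be a mop of order $n$, and let $U\subseteq V(G)$, where $U\neq\emptyset$ or $n>2k$.
If $\gamma_k(G,U)>\alpha n$, then there are $p\geq 0$ and $X\supseteq U$
with $(G,X)\in{\cal A}_p$ and $\gamma_k(G,U)\leq n/2-p$.
\end{lemma}
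{\it Proof:} We use induction on $n$.
For a mop $G'$ of order $n'<n$ and a set $U'\subseteq V(G')$ with $U'\neq\emptyset$ or $n'>2k$,
the induction hypothesis implies
\begin{equation}\label{e3}
\gamma_k(G',U')\leq\alpha n'\ \mbox{ if $n'$ is odd or $U'$ contains two consecutive vertices of $C(G')$.}
\end{equation}

First, let $n\leq 2k+2$.
For $n=1$, the empty set is a $U$-set.
For $n\in\{2k+1,2k+2\}$, Lemma \ref{lemma1} and padding give a cds of order $k\leq\alpha n$.
For odd $n$ with $3\leq n<2k$, Lemma \ref{lemma1} gives a cds of order at most $(n-1)/2\leq\alpha n$ that contains a root.
Hence $n$ is even and at most $2k$.
Let $u\in U$.
Since $n/2-1\leq\alpha n$, the pair $(G,u)$ is critical.
If there were a second root, then Lemma \ref{lemma2} and (\ref{e3}) would give
$\gamma_k(G,U)\leq\gamma_k(G-u,U\setminus\{u\})\leq\alpha(n-1)$.
So $U=\{u\}$ and $(G,U)\in{\cal A}_0$.
Adding $u$ to a cover from Lemma \ref{lemma1} shows $\gamma_k(G,U)\leq n/2$, as required.

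\medskip

\noindent Now, let $n\geq 2k+3$.
Among the pieces of $G$ of length at least $2k+2$, which include $G$ itself, let $(P,xy)$ have the least length $m$.
Its halves have lengths $\ell_1,\ell_2\leq 2k+1$, so $m\leq 4k+2$.

\begin{claim}\label{claim1}
Every cds $B$ of $P$ satisfies $|B|>k$ and $2|B|\geq m-2+|B\cap\{x,y\}|$.
\end{claim}
{\it Proof of Claim \ref{claim1}:}
Let the arc $S$ consist of the inner vertices of $P$ and those ends of $P$ that lie in $B$.
Then $N[S]\subseteq N[B]$, and $|S|=m-1+|B\cap\{x,y\}|$ lies between $2k+1$ and $4k+3$.
If the claim fails, then $|B|\leq k$ or $2|B|+2\leq|S|$, and in the latter case $|B|\leq 2k$.
By (\ref{e1}), the number $b=\max\{k,|B|\}$ is at most $\alpha|S|$.

If at most two vertices lie outside $S$, then $B$ dominates $G$, and padding gives $\gamma_k(G,U)\leq b\leq\alpha n$.
Otherwise, let $v$ and $w$ be the two vertices next to $S$ on $C(G)$.
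Apply Lemma \ref{lemma3} with $A=S\cup\{v\}$, $B_0=B$, and $B_1=B\cup\{v\}$.
The mop $G/A$ has order $n-|S|$, and $U'$ contains the consecutive vertices $a$ and $w$.
By (\ref{e3}), we obtain $\gamma_k(G,U)\leq\alpha(n-|S|)+b\leq\alpha n$.
Both outcomes contradict the assumption. $\Box$

\begin{claim}\label{claim2}
Both halves of $P$ have even length and are critical.
\end{claim}
{\it Proof of Claim \ref{claim2}:}
Let $D_1$ and $D_2$ be covers of the halves as in Lemma \ref{lemma1}, and let $B=D_1\cup D_2$.
Up to symmetry, the claim can fail in three ways, and each contradicts Claim \ref{claim1}.

\medskip

\noindent {\bf Case 1} {\it $\ell_1$ and $\ell_2$ are odd.}

\noindent Here $B$ is a cds of $P$ with $2|B|\leq m-2$.
Claim \ref{claim1} gives $x,y\not\in B$ and $m>2k+2$.
The latter implies $\ell_1,\ell_2>1$, so $D_1$ and $D_2$ both contain $z$. But then $2|B|\leq m-4$.

\medskip

\noindent {\bf Case 2} {\it $\ell_1$ is odd and $\ell_2$ is even.}

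\noindent Since $\ell_1\geq m-(2k+1)$ and $m$ is odd, we have $\ell_1>1$, so $D_1$ contains $z$ or $x$.
If $z\in D_1$, then choose $D_2$ to contain $z$, which gives $2|B|\leq m-3$.
Otherwise, choose $D_2$ to contain $y$, which gives $2|B|\leq m-1$ and $x,y\in B$.

\medskip

\noindent {\bf Case 3} {\it $\ell_1$ and $\ell_2$ are even, and $(P_1,xz)$ is not critical.}

\noindent We can choose $D_1$ to contain $x$ and $z$, and $D_2$ to contain $z$.
This gives $2|B|\leq m-2$ and $x\in B$. $\Box$

\medskip

\noindent By Claim \ref{claim2}, we have $\ell_1,\ell_2\leq 2k$.
By Lemma \ref{lemma1}, covers of the halves that both contain $z$ form a cds $B_0$ of $P$ of order at most $m/2-1$,
and covers that contain $x$ and $y$, respectively, form a cds $B_1$ of $P$ of order at most $m/2$.
Apply Lemma \ref{lemma3} with $A=V(P)$ and $b=m/2-1\geq k$. This yields
$$\gamma_k(G,U)\leq\gamma_k(G/A,U')+m/2-1,$$
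where $U'$ contains $a$ and $U\setminus A$.
The mop $G/A$ has order $n-m$, and $m/2-1\leq\alpha m$ by (\ref{e1}). Hence $\gamma_k(G/A,U')>\alpha(n-m)$.
By induction, $(G/A,X')\in{\cal A}_p$ for some $p$ and some $X'\supseteq U'$, and $\gamma_k(G/A,U')\leq(n-m)/2-p$.
For $X=(X'\setminus\{a\})\cup\{x,y,z\}$, it follows that
$$(G,X)\in{\cal A}_{p+1}\qquad\mbox{and}\qquad\gamma_k(G,U)\leq n/2-(p+1).$$
In particular, $n$ is even, and $n>4k+2$ by (\ref{e2}).

It remains to check that $U\subseteq X$.
If not, then $U$ meets the set $I$ of inner vertices of one of the halves.
By Lemma \ref{lemma2}, $G[I]$ is a mop of odd order less than $2k$.
So $G-I$ is a mop of odd order more than $2k$.
Applying (\ref{e3}) to both gives the contradiction
$\gamma_k(G,U)\leq\gamma_k(G[I],U\cap I)+\gamma_k(G-I,U\setminus I)\leq\alpha n$. $\Box$

\medskip

\noindent {\it Proof of Theorem \ref{theorem1}:}
Suppose that $\gamma_k(G)>\alpha n$.
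Lemma \ref{lemma5} with $U=\emptyset$ gives $p$ and $X$ with $(G,X)\in{\cal A}_p$ and $\alpha n<\gamma_k(G)\leq n/2-p$.
By (\ref{e2}), we have
$$2p(2k+1)<n\leq 2k(2p+1).$$
This forces $p\leq k-1$, and $n>2k$ forces $p\geq 1$.
Hence $G\in{\cal H}_k^*$, which proves (i).
Since $n$ is even, we also obtain $4k+4\leq n\leq 4k^2-2k$.
Moreover, the right-hand side of (\ref{e2}) is less than $1$, so $\gamma_k(G)=\lceil\alpha n\rceil>\lfloor\alpha n\rfloor$.

Finally, every graph $G$ in ${\cal H}_k^*$ satisfies $\gamma_k(G)>\alpha n$ by Lemma \ref{lemma4} and (\ref{e2}).
So the previous paragraph applies to it, which proves (ii). $\Box$

\medskip

\noindent The range of orders shows that ${\cal H}_1^*$ is empty, and that the graphs in ${\cal H}_2^*$ have $n=12$ and $p=1$.
The latter are the triangles with a critical piece of length $4$ on each side.
Such a piece is critical exactly if its ends do not dominate it,
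that is, if it is a triangulated quadrilateral with a triangle on the side opposite to the ends.
Hence ${\cal H}_2^*=\{H_1,H_2\}$.

\medskip

\noindent It remains to compare ${\cal H}_k^*$ with the family ${\cal H}_k$ of \cite{aldara}.
Every graph in ${\cal H}_k$ arises from a triangulated cycle of length $2p+1$, for some $p\geq 1$,
by attaching a piece of length at most $2k$ to each edge of the cycle, and it has order at least $4kp+2p+2$.
We need nothing else about ${\cal H}_k$, and the following proof is independent of the lemmas above.

\begin{proposition}\label{prop1}
For every $k\geq 3$, there is a mop $G\not\in{\cal H}_k$ of order $n=10k$ with $\gamma_k(G)>\frac{kn}{2k+1}$.
\end{proposition}
{\it Proof:} Let $C(G)$ pass in order through the integers modulo $10k$.
For $t\in\{k,3k,5k,7k,9k\}$ and $1\leq i\leq k-1$, join $t-i$ to $t+i$ and to $t+i+1$.
Furthermore, join $2k$ to $4k$, join $6k$ to $8k$, and join $0$ to $2k$, $4k$, $4k+1$, $6k$, and $8k$.
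These $10k-3$ chords do not cross, so $G$ is a mop; see Figure \ref{fig1}.

A graph of order $10k$ in ${\cal H}_k$ has $p=2$ and five pieces of length exactly $2k$.
Hence it has five chords whose ends are at distance $2k$ on the boundary cycle.
Since $G$ has only four such chords, $G\not\in{\cal H}_k$.

Let $D$ be a $k$-component dominating set of $G$.
For each of the five values of $t$, let $I_t=\{t-k+1,\ldots,t+k-1\}$, and let $N_t=N[I_t]\setminus I_t$.
The sets $N_t$ are
$$\{0,2k\},\quad\{2k,4k\},\quad\{0,4k,6k\},\quad\{6k,8k\},\quad\{8k,0\}.$$
Consider a component of $G[D]$ that meets $\{t-1,t,t+1\}$, which exists because $t$ is dominated.
Either it lies in $I_t$, or it meets $N_t$ and each of the pairs $\{t-i,t+i\}$ with $1\leq i\leq k-1$.
So $|D\cap I_t|\geq k-1$, and equality requires that $D$ meets $N_t$.
Therefore, if $|D|\leq 5(k-1)+2$, then some two vertices meet all five sets $N_t$.
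This is impossible: two vertices that meet both $\{2k,4k\}$ and $\{6k,8k\}$ are distinct from $0$,
and every other vertex lies in at most two of the sets.
Hence $|D|\geq 5k-2$, which exceeds $\frac{10k^2}{2k+1}$ for $k\geq 3$. $\Box$

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=1.15]
\foreach \j in {0,...,4}{
\begin{scope}[rotate=54-72*\j]
\draw (0.809,0.588)--(1.5,0.4)--(2.1,0.4)--(2.6,0)--(2.1,-0.4)--(1.5,-0.4)--(0.809,-0.588);
\draw (2.1,-0.4)--(2.1,0.4)--(1.5,-0.4)--(1.5,0.4)--(0.809,-0.588);
\foreach \x/\y in {0.809/0.588,1.5/0.4,2.1/0.4,2.6/0,2.1/-0.4,1.5/-0.4}{\fill (\x,\y) circle (1.6pt);}
\end{scope}}
\draw (-54:1)--(18:1)--(90:1)--(162:1)--(234:1);
\draw (-54:1)--(90:1)--(234:1);
\draw[very thick] (90:1)--(0.4,-1.5);
\node at (90:1.3) {\small $0$};
\node at (18:1.3) {\small $6$};
\node at (-54:1.32) {\small $12$};
\node at (234:1.32) {\small $18$};
\node at (162:1.32) {\small $24$};
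\node at (0.7,-1.6) {\small $13$};
\end{tikzpicture}
\end{center}
\caption{The graph of Proposition \ref{prop1} for $k=3$.
It has $\gamma_3(G)=13$, whereas $\lfloor\frac{3\cdot 30}{7}\rfloor=12$.
Replacing the bold chord by the chord between $12$ and $18$ gives a graph in ${\cal H}_3$.}\label{fig1}
\end{figure}

\noindent The example also locates the gap in \cite{aldara}.
In Case 3 of the proof of the main theorem there,
an edge $xy$ has been contracted to a vertex on the central cycle of a smaller exceptional graph,
and this cycle is taken to extend to a cycle of $G$ through $x$, $z$, and $y$.
However, its two edges at the contracted vertex may come from the same end of $xy$,
as happens above for $x=0$, $z=2k$, and $y=4k$.
The recursion for ${\cal A}_{p+1}$ allows every way of splitting the contracted vertex,
and this is what supplies the missing graphs.

\end{document}
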